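\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\VV}{\mathsf{V}}

\title{A modular Dyer formula for universal Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose $B_xB_s$ in the Hecke category of a universal Coxeter group, for every realization over a complete local ring. This determines the $p$-canonical basis and the one-sided $p$-cells of these groups, and gives a recursion for the idempotents. It also shows, for every prime $p$, that placing $p$-Jones--Wenzl projectors side by side does not always produce an indecomposable object.
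\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elias and Libedinsky \cite{EL} showed that the multicolored Temperley--Lieb 2-category describes the degree zero morphisms between reduced expressions in the Hecke category of a universal Coxeter group. Assuming that all two-colored quantum numbers are invertible, they used it to categorify Dyer's formula \cite{Dyer} for the Kazhdan--Lusztig basis. In this paper we remove that assumption. Nearly all the work takes place in the Temperley--Lieb 2-category, whose fusion rule we find for arbitrary parameters and in arbitrary characteristic. The rest of the introduction states the rule and outlines its proof.

\subsection{The $p$-canonical basis}

Let $W$ be generated by a finite set $S$ of involutions, called colors, with no further relations. Fix a realization over a complete local ring $\Bbbk$, with Cartan matrix $A=(a_{s,s'})$ and satisfying Demazure surjectivity, as in \cite[\S3.2]{EL}. The Hecke category \cite{EW} has indecomposable objects $B_x$ for $x\in W$. Their characters form the $p$-canonical basis \cite{JW}. If $xs<x$ then $B_xB_s\cong B_x(1)\oplus B_x(-1)$. The basis is computed recursively by an answer to the following question.

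\begin{question}
How does $B_xB_s$ decompose when $xs>x$?
\end{question}

Theorem 3.11 of \cite{EL} is the answer when all quantum numbers are invertible. That paper also gives a criterion for the character of $B_x$ to be a Kazhdan--Lusztig basis element, and Hazi \cite{Hazi} later proved the underlying existence theorem for Jones--Wenzl projectors with two parameters. These results do not describe $B_x$ when the criterion fails.

For $|S|=2$ and a symmetric Cartan matrix, the question is about tilting modules for (quantum) $SL_2$. Their characters are due to Donkin \cite{Donkin}, and their idempotents were constructed in \cite{BLS,MS,STWZ}. Burrull, Libedinsky and Sentinelli \cite[\S1.3]{BLS} suggested that, for the realization with $a_{s,s'}=-2$, one should obtain every $B_x$ by placing their $p$-Jones--Wenzl projectors side by side. This is how free products of semisimple categories behave \cite{Yam}. We will see that it fails here for every $p$ once $|S|\ge3$.

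\subsection{The formula}

A \emph{letter} is an ordered pair $c=(s,s')$ of distinct colors. Put $c^*=(s',s)$ and $\delta_c=a_{s,s'}$. A \emph{word} is a path of letters; there is one empty word for each color. We identify the reduced expression $s_1s_2\cdots s_d\ne1$ with the word $(s_1,s_2)\cdots(s_{d-1},s_d)$. Juxtaposition of words means concatenation of paths, $|x|$ is the number of letters in $x$, and $x^*$ is the reversed path. A \emph{factor} is a consecutive subword. Write
\[K^{(n)}=KK^*KK^*\cdots\qquad(n\text{ terms}).\]
For $n\ge1$ we call $K^{(n)}$ and $(K^*)^{(n)}$ \emph{runs} of $K$, and we call the $n$ terms \emph{boxes}.

Let $p$ be the characteristic of the residue field, with $p=\infty$ in characteristic zero. For $2\le\ell\le\infty$ put $q_0=1$ and $q_i=\ell p^{i-1}$ for $i\ge1$. Write $n=\sum n_iq_i$ with $0\le n_0<\ell$ and $0\le n_i<p$ for $i\ge1$. Define
\[
\nu_\ell(n,n-2q_i)=\begin{cases}1&\text{if }q_i\mid n+1\text{ and }n_i\ge2,\\ 2&\text{if }q_i\mid n+1,\ n_i=1\text{ and }n>q_{i+1},\end{cases}
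\]
and let $\nu_\ell(n,j)=0$ in all other cases. These are the fusion numbers for tilting modules of $SL_2$.

The two-colored quantum numbers are given by $[0]_c=0$, $[1]_c=1$ and $[n+1]_c=-\delta_c[n]_{c^*}-[n-1]_c$. Let $\ell_c$ be the least $\ell\ge2$ such that $[\ell]_c$ vanishes in the residue field, or $\infty$ if there is none.

\begin{defn}\label{def:gen}
We define \emph{generators} by induction on length. Every letter is a generator.

Let $K$ be a generator and let $x=x_0K^{(n)}$, where $x_0$ does not end in $K^*$. If $\nu_{\ell_K}(n,j)>0$, there is a \emph{move} from $x$ to $x_0K^{(j)}$, of weight $\nu_{\ell_K}(n,j)$. We say that this move is along $K$, and also that it is along $K^*$. A word $x$ is \emph{right reducible} by $K$ if, for some nonempty $z$, there is a move along $K$ from $xz$ to a proper prefix of $x$. It is \emph{left reducible} if $x^*$ is right reducible.

A word $K$ with $|K|\ge2$ is a generator if it is not a run of a shorter generator and is not reducible, on either side, by a shorter generator. In this case we set $\ell_K=2$.

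Finally, $\kappa(y,x)$ is the total weight of the moves from $x$ to $y$.
\end{defn}

\begin{thm}\label{thm:main}
Let $x$ be a word ending at the color $s'$, and let $c=(s',s)$ be a letter. For every realization as above,
\[B_xB_s\cong B_{xc}\oplus\bigoplus_yB_y^{\oplus\kappa(y,xc)}.\]
\end{thm}

If all quantum numbers are invertible, the only generators are the letters and the only moves delete a final $dd^*$. This is the theorem of \cite{EL}. In general, each longer generator contributes a further copy of the $SL_2$ rule, always with $\ell=2$.

\begin{example}\label{ex:BLS}
Take $a_{s,s'}=-2$ in characteristic $p$, so that $\ell_c=p$ for every letter. Let $G=c^{(p-1)}d^{(p-1)}$ be a word involving three colors. It is a generator, and it has no proper factor which is a generator of length at least two. The word $G^{(3)}$ consists of four runs of letters, of lengths $p-1$, $2p-2$, $2p-2$ and $p-1$. Compare Theorem \ref{thm:main} with the same recursion using only moves along letters. One finds that the four $p$-Jones--Wenzl projectors, placed side by side, have image
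\[B_{G^{(3)}}\oplus B_G^{\oplus2}.\]

For $p=2$ this can be checked by hand. Here $G=rbg$ and $G^{(3)}=rbgbrbg$ as elements of $W$, and all four projectors are identities. The intersection form at $rbg$ is
\[\begin{pmatrix}4&-2&-2\\-2&4&1\\-2&1&4\end{pmatrix},\]
which has rank $2$ modulo $2$.
\end{example}

\subsection{Techniques}

In \S\ref{sec:TL} we show that the summands of $B_xB_s$ are indexed by prefixes of $xc$. The proof replaces one letter by a sum of two letters and then takes a derivative, in the manner of Fox \cite{Fox}.

In \S\ref{sec:runs} we induct on the length of generators. The idempotent of a generator $G$ with $|G|\ge2$ behaves like a single strand with circle value zero. We make this precise by cutting diagrams along a chain of such idempotents. A trace argument, modelled on that of Benson and Carlson \cite{BC}, then shows that two separate runs of $G$ never merge.

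In \S\ref{sec:Soergel} we return to the Hecke category and describe idempotents and cells. The appendix treats two colors, including the case where exactly one of $a_{s,s'}$ and $a_{s',s}$ vanishes.

\section{The multicolored Temperley--Lieb 2-category}\label{sec:TL}

\subsection{Definitions}

In this section and the next, $\Bbbk$ is a field. We work in the Karoubi envelope of the 2-category $S\mathcal{TL}(A)$ of \cite[\S2.6]{EL}. Morphisms between words have a basis of colored crossingless matchings, which we call diagrams. The circle $\emptyset\to cc^*\to\emptyset$ evaluates to $\delta_c$. We write $Y\subset Z$ if $Y$ is a direct summand of $Z$, and $[D]f$ for the coefficient of a diagram $D$ in $f$.

By \cite[Proposition 2.13]{EL}, the indecomposable objects $T(x)$ are indexed by words, and $x$ is the sum of $T(x)$ and of objects $T(y)$ with $|y|<|x|$. So the words form a basis of the Grothendieck group. An idempotent $e_x\in\End(x)$ with image $T(x)$ satisfies $[1]e_x=1$. Since $[1]\colon\End(y)\to\Bbbk$ is an algebra map, the multiplicity $\mu_y(Y)$ of $T(y)$ in $Y$ is the rank of the pairing
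\[\Hom(Y,y)\times\Hom(y,Y)\to\Bbbk,\qquad(g,f)\mapsto[1]gf.\]
Rotation by $180^\circ$ sends $T(x)$ to $T(x^*)$, so every statement below has a mirror image. For $y\ne xc$ put $M(y,xc)=\mu_y(T(x)c)$. Our goal is the following.

\begin{thm}\label{thm:TL}
For all words $y\neq x$ with $x$ nonempty, $M(y,x)=\kappa(y,x)$.
\end{thm}

When $x$ is a run of a letter this is Proposition \ref{prop:dihedral}. We also need the ordinary Temperley--Lieb category with circle value $0$. We denote its generating object by $\VV$, its indecomposables by $\TT(n)$, and the multiplicity of $\TT(j)$ by $\mu_j$. Its fusion numbers are $\nu_2(n,j)$.

\subsection{Summands are prefixes}

\begin{prop}\label{prop:prefix}
If $T(y)\subset T(x)c$, then $y$ is a prefix of $xc$.
\end{prop}

\begin{proof}
Given a letter $d$, adjoin a new letter $\tilde d$ with the same ends, together with its dual, and give both the circle value $0$. Circle values add under direct sums. So there is a 2-functor $F$ to the enlarged category with $F(d)=d\oplus\tilde d$ and $F(d^*)=d^*\oplus\tilde d^*$, fixing the other letters. For $y=y_1d$, let $\tilde\mu=\mu_{y_1\tilde d}$ be defined by the rank above. Since $\tilde\mu(FT(y))\ge1$, we have $\mu_y(Y)\le\tilde\mu(FY)$ for all $Y$.

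Let $t$ be a word in the old letters and $w$ any word. We claim that $\tilde\mu$ vanishes on $T(t)$ and on $T(t)\tilde d^*w$, and that it vanishes on $T(t)\tilde dw$ unless $t=y_1$.

Consider a nonzero value of the pairing on two diagrams. The strands with a tilde do not meet $e_t$ and form no closed loop. So there is exactly one of them, the last strand of $y_1\tilde d$. The horizontal line through $e_t$ starts to the left of this strand, so it must cross it, and the first crossing reads $\tilde d$. Discard this strand and everything to its right. What remains is a composite $y_1\to T(t)\to y_1$ with nonzero identity coefficient. Hence $t=y_1$, which proves the claim.

Say that a class $Z$ in the Grothendieck group is \emph{controlled by $x$} if, for every $d$, the class $F(Z)-Z$ is an integer combination of classes $T(t)\tilde d^*w$ and of classes $T(t)\tilde dw$ with $td$ a prefix of $x$. We show by induction that $T(x)$ is controlled by $x$. If it is, the identity
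\[F(T(x)c)-T(x)c=\big(FT(x)-T(x)\big)F(c)+T(x)\big(F(c)-c\big)\]
shows that $T(x)c$ is controlled by $xc$. By the claim, all summands of $T(x)c$ are then indexed by prefixes of $xc$. Subtracting the lower ones, we see that $T(xc)$ is controlled by $xc$.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $a$ be a letter and $y$ a proper prefix of $x$. If $ay$ occurs in $ax$ only as a prefix, then $M(ay,ax)=M(y,x)$.
\end{lemma}

\begin{proof}
Write $x=x_0c$ and compute $\mu_{ay}(aT(x_0)c)$ in two ways, using Proposition \ref{prop:prefix} and its mirror image. If we multiply first by $a$, the lower summands of $aT(x_0)$ lead only to factors of $x$, and we get $M(ay,ax)$. If we multiply first by $c$, we obtain summands $T(t)$ with $t$ a prefix of $x$. The lower summands of $aT(t)$ are again factors of $x$, and we get $M(y,x)$.
\end{proof}

\subsection{Ideals}\label{subsec:ideals}

The \emph{right ideal} of $x$ is the set of words $y$ with $T(y)\subset T(x)w$ for some word $w$. Left and two-sided ideals are defined in the same way. Let $\rho(x)$ be the shortest prefix of $x$ in its right ideal. By Proposition \ref{prop:prefix}, the right ideal of $x$ consists exactly of the words beginning with $\rho(x)$.

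We call $x$ \emph{right minimal} if $\rho(x)=x$. This fails if and only if $M(y,xz)>0$ for some proper prefix $y$ of $x$ and some nonempty $z$. The mirror notions are $\lambda(x)$ and \emph{left minimal}.

\begin{lemma}\label{lem:slit}
\begin{enumerate}
\item Let $x$ be right minimal, and let $C\colon y\to xw$ and $C'\colon xw\to y$ be diagrams. Then $[1]C'(e_x\otimes1)C$ vanishes unless the strands leaving the top and bottom of $e_x$ run to the first $|x|$ points of the top and bottom boundary, respectively. In that case it equals $[1]C'C$.
\item For every $x$ there is a word $w$ with $T(\rho(x))\subset T(x)w$, such that either $|w|<|x|-|\rho(x)|$ or $x=\rho(x)w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be arbitrary and suppose $[1]C'(e_x\otimes1)C\ne0$. The strands which avoid $e_x$ are closed loops or vertical strands to its right. Removing them leaves a prefix $y_0$ of $y$. It lies in the right ideal of $x$, and all its $2|y_0|$ boundary points are joined to $e_x$. If $x$ is right minimal then $|y_0|\ge|x|$, which gives (1).

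For (2) take $y=\rho(x)$, so that $y_0=y$. Redraw the picture so that the ray from $e_x$ to the right wall meets only the strands joining the upper half to the lower half, once each. Let $w$ be the word read along the ray. By planarity there cannot be both a strand from the top of $e_x$ to the bottom boundary and a strand from the bottom of $e_x$ to the top boundary. Say there is none of the first kind. Then the bottom of $e_x$ carries $|y|$ strands going to the bottom boundary, as well as the $|w|$ strands meeting the ray. So $|y|+|w|\le|x|$, with equality only if $x=yw^*$.
\end{proof}

There is a two-sided version of this argument. Let $e\in\End(x)$ be an idempotent. Let $\Phi$ be an annular diagram around $e$ such that $\Phi(e)\in\End(y)$ has nonzero identity coefficient. Removing the strands which avoid $e$ leaves a factor $y_0$ of $y$, which we call the \emph{shadow} of $e$. It lies in the two-sided ideal generated by the image of $e$. We have $|y_0|\le|x|$, with equality exactly when no strand joins $e$ to itself. In that case $y_0y_0^*$ is a cyclic rotation of $xx^*$, and the only term of $e$ which contributes is the correspondingly rotated identity diagram.

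\subsection{Generators}

We have $\nu_2(n,0)=0$ for all $n$, and $\nu_2(n,n-2)=2$ for odd $n\ge3$. This gives the first of two properties of moves along a generator $K$.
\begin{itemize}
\item[(M1)] If $|K|\ge2$, every move along $K$ keeps at least one box. A word which ends with a box followed by a nonempty proper prefix of the next box is right reducible by $K$.
\item[(M2)] If $x$ is right reducible by $K$, then $x$ contains a box. If moreover $ux$ is not right reducible by $K$, then $ux$ ends with a run of $K$ which has at least two boxes and is longer than $x$.
\end{itemize}
For (M2), write $x=x_0K^{(n)}w$, where $x_0$ does not end in $K^*$ and $w$ is a proper prefix of the next box. The move which reduces $x$ also reduces $ux$, unless $ux_0$ ends in $K^*$. If $ux$ is not reducible, then $w$ is empty by (M1).

In particular, a generator of length at least two is not reducible by any generator.

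\begin{lemma}\label{lem:aligned}
Let $K$ and $H$ be generators with $|H|\ge|K|$. Every occurrence of $H$ in a run of $K$ is a box.
\end{lemma}

\begin{proof}
We induct on $|K|$, and may assume $|H|\ge2$. If an occurrence properly contains a box, then $H$ is a run of a shorter generator or is reducible by (M1). So an occurrence which is not a box has the form $H=\alpha\beta^*$, where $\alpha$ and $\beta$ are nonempty proper suffixes of a box. Reversing if necessary, we assume $|\alpha|\ge|\beta|$.

We claim that $\alpha$ is a suffix of a run of a generator $L$ with $|L|\le|\alpha|$. If $\alpha$ is right reducible, this follows from (M2), because the box is not. Suppose $\alpha$ is left reducible but not right reducible. Since $H$ is not left reducible, (M2) shows that $\alpha$ is a prefix of a run and contains a box. By (M1) it is a run. Finally, if $\alpha$ is reducible on neither side, it is a run of a generator by definition.

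Now $H$ is a prefix of $\alpha\alpha^*$, so it occurs in a run of $L$. As $|L|<|K|\le|H|$, this contradicts the inductive hypothesis.
\end{proof}

Given a move from $x$ to $y$, a factor of $x$ \emph{ends inside the move} if it ends strictly after $y$ and strictly before the end of $x$.

\begin{lemma}\label{lem:inside}
Suppose an occurrence of a generator $H$ ends inside a move along $K$, and $|H|\ge\max(|K|,2)$. Then it is a box of the run of $K$.
\end{lemma}

\begin{proof}
If it started before the run, the same move would show that $H$ is right reducible. So it lies in the run, and Lemma \ref{lem:aligned} applies.
\end{proof}

\section{Runs}\label{sec:runs}

\subsection{The induction}

Let $\WC_N$ be the set of words which contain no generator of length greater than $N$. We prove the following statement by induction on $N\ge1$:
\begin{equation}\tag{$R_N$}
M(y,x)=\kappa(y,x)\quad\text{for all }y\in\WC_N\text{ and all }x.
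\end{equation}
By (M1), a move to a word in $\WC_N$ is along a generator of length at most $N$.

\begin{lemma}\label{lem:upper}
Assume $(R_N)$. If $t\notin\WC_N$, the two-sided ideal of $t$ does not meet $\WC_N$.
\end{lemma}

\begin{proof}
By symmetry it is enough to exclude $T(y)\subset T(t)c$ with $y\in\WC_N$. In that case there is a move from $tc$ to $y$, and a generator of length greater than $N$ ends inside it. This contradicts Lemma \ref{lem:inside}.
\end{proof}

\begin{prop}
The statement $(R_1)$ holds.
\end{prop}

\begin{proof}
A \emph{block} of a word is a maximal factor which is a run of a letter. Call $c^{(n)}$ \emph{right negligible} if $n\ge\ell_c-1$, and \emph{left negligible} if its reverse is right negligible. For $n\le\ell_c-1$ the idempotent of $c^{(n)}$ is a Jones--Wenzl projector, killed by all caps and cups. For $n=\ell_c-1$ its right partial trace is zero \cite[Proposition 2.15 and \S2.6]{EL}, and the formula for $\nu$ shows that $c^{(n)}$ is not right reducible by $c$. Call a word \emph{mild} if no left negligible block comes before a right negligible block.

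In a word which is not mild, choose such a pair of blocks as close together as possible. Let $X$ be the factor formed by the shortest left negligible suffix of the first, the blocks in between, and the shortest right negligible prefix of the second. It has at least two blocks and is not reducible by letters. So $X$ is or contains a generator of length at least two. Thus all words in $\WC_1$ are mild.

Let $e$ be the product of the Jones--Wenzl projectors of the blocks of $X$, and suppose $[1]\Phi(e)\ne0$. No strand joins $e$ to itself, since an innermost one would be a cap, a cup or a partial trace. Every term of $e$ joins the points of the first block to each other, so no term is a nontrivially rotated identity. Hence the shadow of $e$ is $X$ or $X^*$. We conclude that the ideal generated by the image of $e$ contains no mild word. In particular, the words which are not mild form an ideal.

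Let $\Pi(x)$ be the product of the objects $T(z)$ over the blocks $z$ of $x$. We claim that $\mu_y(\Pi(x))=0$ if $y$ is mild and $y\ne x$. If $x$ is not mild, this follows from the previous paragraph. If $x$ is mild, all its blocks except at most one, say $z$, carry Jones--Wenzl projectors. Consider a cap diagram $x\to y$ which does not kill these. Either all its caps lie in $z$, or it caps off $z$ entirely and has further caps. The same holds for cup diagrams, and the number of caps, which is fixed, decides between the two cases. In both cases the pairing has a factor $[1](z'\to T(z)\to z')$ with $|z'|<|z|$. This factor is zero, which proves the claim.

Therefore $\mu_y(T(x)c)=\mu_y(\Pi(x)c)$ for mild $y$. By Proposition \ref{prop:dihedral}, $\Pi(x)c$ is the sum of $\Pi(xc)$ and of the objects $\Pi(t)$, counted by the moves from $xc$ to $t$ along letters. This gives $(R_1)$.
\end{proof}

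\subsection{Cabling}

From now on we assume $N\ge2$ and $(R_{N-1})$, and we fix a generator $G$ of length $N$. An \emph{occurrence} means an occurrence of $G$ or $G^*$, and a \emph{run} means a run of $G$. We take $e_{G^*}$ to be the rotation of $e=e_G$. In pictures, a copy of either idempotent is also called a box. We write $V^n$ for an alternating product of $n$ factors $T(G)$ and $T(G^*)$. It may happen that $G=G^*$.

\begin{lemma}\label{lem:box}
If $[1]\Phi(e)\ne0$ for an annular diagram $\Phi$, then no strand joins $e$ to itself, the shadow of $e$ is an occurrence, and only the identity term of $e$ contributes.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:upper} the shadow is not in $\WC_{N-1}$. As its length is at most $N$, it is a generator of length $N$. It occurs in a run at the position given by the rotation in \S\ref{subsec:ideals}. By Lemma \ref{lem:aligned}, that rotation is by a multiple of $N$.
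\end{proof}

So every word in the two-sided ideal of $G$ contains an occurrence, and $G$ is left and right minimal. We record another consequence.
\begin{equation}\label{eq:ends}
\parbox{0.82\textwidth}{If $t$ contains an occurrence and its left ideal contains a run, then $t$ ends with an occurrence.}
\end{equation}
Indeed, $\lambda(t)$ is a suffix of a run and contains an occurrence, which is a box by Lemma \ref{lem:aligned}.

A word is \emph{tame} if it has the form $y=uG^{(j)}v$ with $j\ge1$, possibly after exchanging $G$ and $G^*$, and has no occurrences other than these $j$ boxes. Runs are tame. A \emph{cable} is a family of $N$ parallel strands spelling $G$ or $G^*$.

Fix a tame $y$, and consider pictures in a rectangle with top and bottom boundary $y$. A \emph{slit} of length $i\ge1$ is an arc from the right wall which first crosses plain strands spelling $v^*$ and then passes through $i$ boxes forming a run. Cutting along the slit gives a disc. For a diagram $g$ in this disc, let $\phi_i(g)$ be the coefficient of $1_y$ after the slit is glued back with its idempotents. Call $g$ a \emph{frame} if it is obtained from $1_y$ by cutting along an arc which crosses $v$ and then crosses whole cables $i$ times.

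The dual tree of a diagram in a disc has a vertex for each region and an edge for each strand. The dual tree of a frame consists of cables, meeting at vertices which we call \emph{joints}, and of three \emph{handles} spelling $u^*$, $v$ and $v$, attached at distinct joints. All cables at a given joint spell the same word when read outwards.

\begin{lemma}\label{lem:cut}
We have $\phi_i(g)=1$ if $g$ is a frame, and $\phi_i(g)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $i=1$ and $\phi_1(g)\ne0$. By Lemma \ref{lem:box}, the box lies across an occurrence in $y$. One of its ends is connected to the right wall by an arc which crosses $|v|$ strands. As $y$ is tame, the box must lie across the last box of $y$, and the arc must cross each strand of $v$ once. So $g$ is a frame. Conversely, a frame has value $1$.

Assume the lemma for $i$, and cut along one more box. For a diagram $g$ in the new disc, let $g(D)$ be the result of inserting a diagram $D$ in place of that box. Suppose a strand of $g$ joins the box to itself. Then $g$ is not a frame. Expanding the other boxes and applying Lemma \ref{lem:box} gives $\phi_{i+1}(g)=0$.

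Otherwise $\phi_{i+1}(g)$ is the sum of $[D]e$ over those $D$ for which $g(D)$ is a frame. The dual tree of such a $D$ is a subtree of that of $g(D)$. It has $N$ edges and contains the joint at which the new box starts. So it is a star centered at this joint, whose $r$ legs are initial parts of cables or of a handle. If $r=1$, tameness shows that the leg is a whole cable. Then $D$ is the identity and $g$ is a frame, and every frame arises in this way. It remains to prove that $[D]e=0$ when $r\ge2$.

Let $H$ be the word spelled outwards by the cables at the joint. If one leg lies in a handle, let $\gamma$ be the word it spells. If not, put $\gamma=H$. Prolong every leg which lies in a cable to a whole cable, and call the resulting star $\tau$. There is an annular diagram $\Psi$, joining every point of the box to the outer boundary, with $\Psi(D)=\tau$. Thus $[D]e=[\tau]\Psi(e)$.

The star $\tau$ is obtained from the identity of $H^*\gamma$ by cutting $r-2$ times along a copy of the cable $H^*$, each time starting from its free end. A subtree with $N$ edges which contains the free end of a cable is that cable. So for these cuts the preceding argument applies, and only the case of one leg arises. It shows that $[\tau]\Psi(e)$ is the identity coefficient of the endomorphism of $H^*\gamma$ obtained by closing $\Psi(e)$ with $r-2$ boxes.

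In this picture, strands of the original box run directly to the last letter of $H^*$ and to the first letter of $\gamma$. If the coefficient were nonzero, Lemma \ref{lem:box} would give an occurrence in $H^*\gamma$ containing both letters. This contradicts the tameness of $y$, or Lemma \ref{lem:aligned} if $\gamma=H$.
\end{proof}

For $h\in\End(V^n)$, define $\pi(h)\in\End(\VV^n)$ as follows: the coefficient of a diagram $D$ in $\pi(h)$ is the coefficient in $h$ of the diagram obtained from $D$ by replacing strands with cables.

\begin{cor}\label{cor:cable}
\begin{enumerate}
\item If $y=uG^{(j)}v$ is tame and $V^n$ begins with $T(G)$, where $n\ge1$, then $\mu_y(uV^nv)=\mu_j(\VV^n)$.
\item Let $\Psi$ be an annular diagram taking $\End(\VV^n)$ to $\End(\VV^j)$, with $j\ge1$. Let $\hat\Psi$ be its cabling, with a box on each cable. Then $[1]\hat\Psi(h)=[1]\Psi(\pi(h))$ for all $h\in\End(V^n)$.
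\end{enumerate}
\end{cor}

\begin{proof}
For (1), evaluate the pairing on two diagrams, using the horizontal line through $v$ and the $n$ boxes as the slit. A nonzero value requires a frame. The rest of the line crosses only $|u|$ strands and connects a joint to the left wall, so it crosses exactly the handle $u^*$. Hence both diagrams are cablings with $u$ and $v$ as through strands. On these the pairing is that of the Temperley--Lieb category with circle value $0$.

For (2), choose a slit which avoids $h$ and crosses every cable. Boxes slide along cables, are absorbed by $h$, and do not affect the identity coefficient when they reach the boundary. So we may assume that they sit exactly at the crossings with the slit. The cut disc contains $h$ and plain cables, with no strand joining $h$ to itself. Now apply Lemma \ref{lem:cut}.
\end{proof}

\begin{lemma}\label{lem:three}
We have $T(G)\subset T(GG^*)T(G)$. Moreover, suppose that $T(G^{(j)})\subset T(t)V^k$ with $j\ge1$.
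\begin{enumerate}
\item The left ideal of $t$ contains a run.
\item If $T(t)\subset V^n$ with $n\ge1$, and $V^nV^k$ is alternating, then $t$ is a run.
\item If $j=1$, and $t$ ends with an occurrence $H$ such that $T(H)V^k$ is alternating, then $t$ is a run.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the idempotent $\epsilon$ of $G^{(i)}$ inside $\End(V^i)$. As $[1]\pi(\epsilon)=1$, the identity of $\TT(i)$ factors through $\pi(\epsilon)$. Corollary \ref{cor:cable}(2) therefore gives
\[\mu_{G^{(j)}}(T(G^{(i)})V^k)\ge\mu_j(\TT(i)\VV^k).\]
The case $(i,j,k)=(2,1,1)$ is the first assertion. Now multiply this inequality by $\mu_{G^{(i)}}(V^n)=\mu_i(\VV^n)$ and sum over $i$. The right side becomes $\mu_j(\VV^{n+k})=\mu_{G^{(j)}}(V^nV^k)$. So the summands of $V^n$ which are not runs contribute nothing, proving (2).

Bending the last $k$ cables gives an element $h\in\End(V^{j+k})$ which factors through $T(t)$, and whose right partial trace over $k$ cables has nonzero identity coefficient. The same holds for $\pi(h)$. After a field extension the Temperley--Lieb category is braided, so $\pi(h)\otimes1_k$ is conjugate to $1_k\otimes\pi(h)$. Thus $[1]D'(1_k\otimes\pi(h))D\ne0$ for some diagrams $D\colon\VV^j\to\VV^{j+2k}$ and $D'\colon\VV^{j+2k}\to\VV^j$. Cabling them proves (1).

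For (3), suppose first that $k$ is even. Let $\theta(f)$ be the scalar obtained from $f\in\End(\VV^{k+1})$ by closing all strands but the first. For a generic circle value $\delta$ we have $\delta\,\theta=\sum_i\pm[i+1]\chi_i$, where $\chi_i$ is the character of the cell module with $i$ through strands. Here $i$ is odd, so $\delta$ divides $[i+1]$. At $\delta=0$, therefore, $\theta$ is an integer combination of characters, and it vanishes on the Jacobson radical.

Since $\theta(\pi(h))\ne0$, the element $\pi(h)$ acts nontrivially on a simple module. That is, $[1]D'\pi(h)D\ne0$ for some diagrams $D\colon\VV^i\to\VV^{k+1}$ and $D'\colon\VV^{k+1}\to\VV^i$. Cabling them shows that $t$ is a run. This case did not use the hypothesis on the end of $t$.

Now let $k$ be odd. As $T(t)$ is a summand of some $YT(H)$, the evaluation map splits and gives
\begin{equation}\label{eq:zigzag}
T(t)\subset T(t)T(H^*)T(H).
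\end{equation}
Choose $T(t')\subset T(t)T(H^*)$ with $T(t)\subset T(t')T(H)$. Then $T(G)\subset T(t')V^{k+1}$, so $t'$ is a run by the even case. It ends with $H^*$, so $T(t)\subset V^n$ for some $n$, and (2) applies.
\end{proof}

\subsection{Separate runs do not merge}

Let $\IC$ be the set of words whose two-sided ideal contains no run. The classes $T(t)$ with $t\in\IC$ span a two-sided ideal in the Grothendieck group. We write $\equiv$ for congruence modulo this ideal.

\begin{prop}\label{prop:tame}
A word which contains an occurrence and is not tame belongs to $\IC$.
\end{prop}

\begin{proof}
Call a word \emph{foreign} if it begins and ends with an occurrence but is not a run. By Lemma \ref{lem:aligned}, the word in the statement has a foreign factor $t_0$. Suppose $t_0\notin\IC$. Then some $t_1$ in the right ideal of $t_0$ has a run in its left ideal. The word $t_1$ begins with an occurrence, and by \eqref{eq:ends} it ends with one. So $t_1$ is a run or is foreign. In either case some foreign word has a run in one of its one-sided ideals.

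Let $t$ be a shortest such word. By symmetry we assume that $t$ begins with $G$ and has a run in its right ideal. Let $H$ be the occurrence at its end. The word $\rho=\rho(t)$ is a prefix of a run, so we can write $G^{(j)}=\rho z$ with $|z|<N$. The first assertion of Lemma \ref{lem:three} shows that either $\rho=G$ or $|\rho|>2N$. By Lemma \ref{lem:slit}(2), $T(G^{(j)})\subset T(t)wz$ with $|wz|\le|t|-N$, and equality holds only if $z$ is empty and $t=Gw^*$.

Using \eqref{eq:zigzag}, we find $T(t_2)\subset T(H)wz$ with
\[T(G^{(j)})\subset T(t)T(H^*)T(t_2).\]
The word $t_2$ begins with $H$ and has a run in its left ideal, so it ends with an occurrence. We claim that it is a run. If $|t_2|<|t|$, this follows from the choice of $t$. Otherwise $t_2=Hw$ and $t=Gw^*$. If $|w|<N$, then $t_2$ is a prefix of $HH^*$, and Lemma \ref{lem:aligned} applies. If $|w|\ge N$, then $w$ begins with $H^*$, ends with an occurrence, has a run in its left ideal, and is shorter than $t$. So $w$ is a run, and so is $t_2$.

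Hence $T(G^{(j)})\subset T(t)V^k$, with $T(H)V^k$ alternating. By Lemma \ref{lem:three}(1), the left ideal of $t$ also contains a run. If $t$ began with $GG^*$, deleting its first box would give a shorter foreign word with a run in its left ideal. So $\rho=G$ and $j=1$. Now Lemma \ref{lem:three}(3) says that $t$ is a run, a contradiction.
\end{proof}

As $G$ is left minimal, $uT(G)$ is the sum of $T(uG)$ and of objects $T(u_1G)$ with $|u_1|<|u|$. Define classes $A_u$ recursively by $u=A_u+\sum A_{u_1}$, with the same multiplicities. Then $A_uT(G)=T(uG)$ in the Grothendieck group. For $H\in\{G,G^*\}$, define classes $A'_v$ with $T(H)A'_v=T(Hv)$ in the mirror way.

For $n\ge1$, the class of $\TT(n)$ is a combination of the $\VV^k$ with $k\ge1$ and $k\equiv n\pmod2$. Let $f_n$ be the same combination of the products $V^k$ beginning with $T(G)$.

\begin{prop}\label{prop:product}
If $uG^{(n)}v$ is tame, then $T(uG^{(n)}v)\equiv A_uf_nA'_v$.
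\end{prop}

\begin{proof}
Let $H$ be the last box. The word $\rho(uG)$ contains an occurrence, so $uG$ is right minimal. Likewise $Hv$ is left minimal. So every $T(t)$ appearing in $A_uf_nA'_v$ has $t$ beginning with $uG$ and ending with $Hv$. By Proposition \ref{prop:tame}, we need only find the coefficient of each tame word $y=uG^{(j)}v$.

If $|u_1|<|u|$, every word in the right ideal of $u_1G$ has an occurrence ending before any occurrence in $y$ does. So $A_{u_1}f_nA'_{v_1}$ does not involve $T(y)$. The same holds if $|v_1|<|v|$. The required coefficient is therefore $\mu_y(uf_nv)$. By Corollary \ref{cor:cable}(1), it is $1$ for $j=n$ and $0$ otherwise.
\end{proof}

\subsection{The inductive step}

One configuration needs a separate argument. Write $G=aG_1$, where $a$ is a letter.

\begin{lemma}\label{lem:border}
Suppose that $G\beta$ ends with $G$, where $\beta$ is nonempty, and has no occurrences besides its prefix and suffix $G$. Then
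\[\kappa(G_1,G_1\beta)=\kappa(G,G\beta)=M(G,G\beta)=0.\]
\end{lemma}

\begin{proof}
The word $G\beta$ has period $|\beta|$. If either value of $\kappa$ were nonzero, $\beta$ would be a run of some generator $K$, with an even number of boxes and $|K|\le N$. Then $G\beta$ would be a factor of a run of $K$. By Lemma \ref{lem:aligned} this forces $K\in\{G,G^*\}$ and gives a third occurrence. It remains to treat $M$.

\emph{Case 1: $|\beta|<2N$.} If $G_1$ were right reducible, (M2) would make $G$ a run of a shorter generator. So $G_1$ is right minimal, by $(R_{N-1})$. We compare the pairings which compute $\mu_G(T(G)\beta)$ and $\mu_{G_1}(T(G_1)\beta)$, using Lemma \ref{lem:slit}(1). A diagram which contributes to the first has no cap inside $G$ and has fewer than $N$ caps in all, so $a$ is a through strand. Deleting this strand identifies the two pairings. Thus the two multiplicities are equal.

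Multiply by the letters of $\beta$ one at a time. This expresses the second multiplicity as a weighted count of paths from $G_1$ to $G_1$ through words $G_1v_i$. These words lie in $\WC_{N-1}$ by Lemma \ref{lem:upper}, so each $Gv_i$ has a single occurrence.

Consider a downward step, with $M(G_1v_{i+1},G_1v_ic)>0$. By the first paragraph and $(R_{N-1})$, it cannot be that $v_{i+1}$ is empty and $Gv_ic$ ends with $G$. So Lemma \ref{lem:strip} applies, and the step from $Gv_i$ to $Gv_{i+1}$ has the same weight. The paths lifted in this way already account for all of $\mu_G(T(G)\beta)$. The path which goes up at every step but the last is not one of them, because $M(G_1,G_1\beta)=0$. Its weight $M(G,G\beta)$ is therefore zero.

\emph{Case 2: $|\beta|\ge2N$.} Write $G\beta=GzG$ and $G=G_2c$, and suppose $M(G,G\beta)>0$. Then $T(G)\subset T(Gz)T(G')$ for some $T(G')\subset T(G_2)c$. If $G'=G$, Lemma \ref{lem:three}(1) and \eqref{eq:ends} show that $Gz$ ends with an occurrence, which is false.

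So by $(R_{N-1})$ there is a move from $G$ to $G'$, along some $K$ with $|K|<N$. Also $\lambda(G')$ is a suffix of $G$. If $\lambda(G')=G'$, then $G$ has period $N-|G'|$ and is a factor of a run of $K$, contrary to Lemma \ref{lem:aligned}. Hence $G'$ is left reducible by some generator $L$. By (M2), $G$ begins with a run of $L$ which has at least two boxes and is longer than $G'$. As $G$ is not such a run, the last box of this run ends inside the move.

If $|K|>|L|$, then $G'$ ends with a box of $K$ lying in the run of $L$, contrary to Lemma \ref{lem:aligned}. If $|K|\le|L|$, the two runs share a box. This follows from Lemma \ref{lem:inside} when $|L|\ge2$, and is clear when both are letters. Then $G$ is a run of $K$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TL}]
We deduce $(R_N)$ from $(R_{N-1})$. Let $y\in\WC_N\setminus\WC_{N-1}$, and assume the statement for all shorter words of $\WC_N$.

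If $y$ is reducible, this assumption shows that $y$ has a proper prefix or suffix with the same two-sided ideal. Repeating, we reach such a factor which is reducible on neither side. It is not in $\WC_{N-1}$, by Lemma \ref{lem:upper}, so it is a run of a generator $G$. Lemma \ref{lem:aligned} gives $|G|=N$. For this $G$ we have $y\notin\IC$, so $y=uG^{(j)}v$ is tame by Proposition \ref{prop:tame}.

Let $x=x'c$. We may assume that $y$ is a prefix of $x'$, as otherwise $M(y,x)$ and $\kappa(y,x)$ both vanish. If there is a move from $x$ to $y$, then by Lemma \ref{lem:inside} every occurrence in $x'$ which is not in $y$ continues the run in $y$. So $x'$ is tame. Thus, if $x'$ is not tame, $\kappa(y,x)=0$, and $M(y,x)=0$ by Proposition \ref{prop:tame}.

Now let $x'=uG^{(n)}v''$ be tame, with last box $H$, and put $v'=v''c$. Write $f_n=Z\,T(H)$. By Propositions \ref{prop:prefix} and \ref{prop:product},
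\[T(x')c\equiv A_uZ\,T(Hv'')c\equiv A_uZ\,T(Hv')+\sum_{v_1}M(Hv_1,Hv')\,T(uG^{(n)}v_1).\]
There are three possibilities for the first term on the right.
\begin{itemize}
\item If $Hv'$ has only one occurrence, it is congruent to $T(x)$.
\item If $Hv'$ is not tame, it is congruent to $0$.
\item If $v'=H^*$, then $T(HH^*)\equiv T(H)T(H^*)$, because $\TT(2)=\VV^2$. So the term is congruent to $A_uf_nT(H^*)\equiv T(x)+\sum_i\nu_2(n+1,i)\,T(uG^{(i)})$.
\end{itemize}
Consequently $M(y,x)$ is the sum of two contributions: $M(Hv,Hv')$ if $j=n$, and $\nu_2(n+1,j)$ if $v'=H^*$ and $v$ is empty.

The second contribution is the weight of the move from $x$ to $y$ along $G$. Consider a move from $x$ to $y$ along another generator. Its run does not contain $H$, by Lemma \ref{lem:aligned}, and $H$ does not end inside it, by Lemma \ref{lem:inside}. So these moves exist only for $j=n$, and they correspond to the moves from $Hv'$ to $Hv$. It remains to prove $M(Hv,Hv')=\kappa(Hv,Hv')$ when $j=n$.

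If $Hv$ occurs twice in $Hv'$, then $v$ is empty and $Hv'$ ends with $H$, and Lemma \ref{lem:border} applies. Otherwise write $H=aH_1$. By Lemma \ref{lem:strip} and induction on $|y|$,
\[M(Hv,Hv')=M(H_1v,H_1v')=\kappa(H_1v,H_1v').\]
This equals $\kappa(Hv,Hv')$, because by Lemma \ref{lem:aligned} none of the runs involved reaches the letter $a$.
\end{proof}

\section{Universal Soergel bimodules}\label{sec:Soergel}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Proposition 3.10]{EL}, there is a functor from $S\mathcal{TL}(A)$ to the Hecke category which sends words to reduced expressions and is fully faithful onto morphisms of degree zero. It sends $T(x)$ to $B_x$, and $T(x)c$ to $B_xB_s$. Since idempotents lift, the multiplicities over $\Bbbk$ agree with those over its residue field. Now apply Theorem \ref{thm:TL}.
\end{proof}

\begin{cor}
Let $x,y\ne1$. A shift of $B_y$ is a summand of $B_xB$ for some object $B$ if and only if $y$ begins with the longest prefix of $x$ which is not right reducible. In particular, the right $p$-cells other than $\{1\}$ are indexed by the words which are not right reducible.
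\end{cor}

\begin{proof}
By Theorem \ref{thm:TL}, a word is right minimal exactly when it is not right reducible. So the prefix in question is $\rho(x)$, and we apply \S\ref{subsec:ideals}.
\end{proof}

\subsection{Idempotents}

Let $\Bbbk$ be a field. We take the dihedral idempotents, those of runs of a letter, as given. Let $\mathsf E_n$ be the idempotent of $\TT(n)$. It is constructed explicitly in \cite{MS,STWZ}, as are the dihedral idempotents for a symmetric Cartan matrix.

\begin{cor}
Let $x=ax_0c$ be a word which is not a run of a letter, and put
\[z=(e_{ax_0}\otimes1)(1\otimes e_{x_0c}).\]
If $x=K^{(n)}$ for a generator $K$ and some $n\ge2$, multiply $z$ by the cabling of $\mathsf E_n$, with $e_K$ on each cable. Then repeated application of $z\mapsto3z^2-2z^3$ stabilizes at an idempotent with image $B_x$.
\end{cor}

\begin{proof}
Suppose that $T(y)$, with $y\ne x$, is a summand of both $T(ax_0)c$ and $aT(x_0c)$. Then there is a move from $x$ to $y$ along some $K$, and a mirror move along some $L$. So $x$ has period $|x|-|y|$, and it is a factor both of a run of $K$ and of a run of $L$. It ends with a box of $K$ and begins with a box of $L$. By Lemma \ref{lem:aligned}, $x$ is a run of $K$ and $y$ is a shorter one, and $x$ is a run of no other generator. By Corollary \ref{cor:cable}(1), such a $T(y)$ is not a summand of the image of the cabled $\mathsf E_n$.

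Thus $z$ acts by $1$ on the simple $\End(x)$-module $[1]$, and by $0$ on every other simple module. It is therefore congruent to $e_x$ modulo the radical, and the iteration lifts it to an idempotent.
\end{proof}

\appendix
\section{Two colors}

\begin{prop}\label{prop:dihedral}
Over any field, $M(c^{(j)},c^{(n)})=\nu_{\ell_c}(n,j)$ for every letter $c$ and all $j<n$.
\end{prop}

\begin{proof}
Let $\Delta_y(Y)$ be the quotient of $\Hom(y,Y)$ by the maps which factor through words shorter than $y$. The pairing which defines $\mu_y(Y)$ is a bilinear form on this \emph{cell space}.

Suppose first that $\delta_c$ and $\delta_{c^*}$ are both zero or both nonzero. After extending the field and rescaling cups and caps, we may assume they are equal. We then have the category of tilting modules for (quantum) $SL_2$, with $\ell=\ell_c$, and we use the following character formula \cite{Donkin}, \cite[\S3]{STWZ}. If $n+1=\sum_{i\le k}n_iq_i$ with $n_k\ne0$, then $\Delta_{c^{(j)}}(T(c^{(n)}))$ is one-dimensional when
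\begin{equation}\label{eq:support}
j+1=n_kq_k\pm n_{k-1}q_{k-1}\pm\dots\pm n_0
\end{equation}
for some choice of signs, and is zero otherwise. Multiplying these characters by that of one strand gives the numbers $\nu_\ell$ \cite[\S4]{STWZ}. This last step is a formal calculation with digits, valid for every $\ell$.

Now suppose $\delta_c=0\ne\delta_{c^*}$. The odd quantum numbers are $\pm1$, while $[2i]_c=0$ and $[2i]_{c^*}=\pm i\delta_{c^*}$. So $\ell_c=2$ and $\ell_{c^*}=2p$. It suffices to prove \eqref{eq:support} with these values of $\ell$.

\emph{Odd runs.} Treat $\delta_{c^*}$ as a variable of degree $2$. Give cups and caps degree $1$ on $c^*c$ and degree $-1$ on $cc^*$; compare \cite{AE}. The graded indecomposable objects are the lifts of those at $\delta_{c^*}=0$.

We claim that for odd $|x|$ the cell spaces of $Y=T(x)$ are generated in degree zero. Suppose this holds for $x$, with last letter $d$. The cell spaces of $Yd^*d$ consist of those of $Y$ shifted by $1$, those of $Y$ shifted by $-1$, and further pieces in degree zero. The evaluation $Yd^*d\to Y$ splits, so one of the two shifts of $Y$ is a summand. Flipping diagrams upside down shows that the other is too. The complement contains $T(xd^*d)$, which proves the claim.

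The forms on these cell spaces therefore have constant entries. So $Y$ stays indecomposable for every value of $\delta_{c^*}$, and \eqref{eq:support} holds with $\ell=2$. For odd $n$, the formulas for $\ell=2$ and $\ell=2p$ agree. In particular, $\Delta_y(Y)\ne0$ forces $|y|\equiv|x|\pmod4$.

\emph{Even runs.} Keep $x$, $d$ and $Y$ as above. Since $|x|$ is odd, $x$ also begins with $d$. By the congruence, a cell space $\Delta_y(Yd^*)$ arises from a cell space of $Y$ in only one of two ways. The first is to add a through strand. Then the form is that of $Y$, and it vanishes unless $y=xd^*$.

The second is to bend the last strand of $yd$. Then the form is the identity coefficient of the partial trace of an element $h\in\End(T(yd))$ which factors through $Y$. Put $k=|yd|$. Let $h_i$ be the coefficient in $h$ of the diagram with a single cup, at position $i$, and a single cap, at position $k-1$. Put $h_0=0$ and $h_k=[1]h$.

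As $T(yd)$ has no cell space in length $k-2$, applying a cap at position $i$ gives
\[h_{i-1}+\delta_ih_i+h_{i+1}=0\qquad(1\le i<k),\]
where $\delta_i$ is the circle value of the $i$-th letter. Since $[k]_d=\pm1$, we can solve these equations. The identity coefficient of the partial trace is
\[h_{k-1}+\delta_kh_k=\pm[k+1]_d\,h_k.\]
It vanishes unless $yd=x$ and $[k+1]_d\ne0$.

Hence, for odd $n$, the object $T(d^{(n)})d^*$ is $T(d^{(n+1)})\oplus T(d^{(n-1)})$ if $[n+1]_d\ne0$, and is $T(d^{(n+1)})$ otherwise. This is the rule given by $\nu_{\ell_d}(n+1,\cdot)$, and it determines the even characters from the odd ones. So \eqref{eq:support} holds in all cases.
\end{proof}

\end{document}
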